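\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\vac}{\mathbf{1}}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{Torus $n$-Point Functions and Twisted Traces for Quasi-Lisse Vertex Operator Superalgebras and Continuous Orbifolds}
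\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the genus one $n$-point functions of a vertex operator superalgebra twisted by two commuting automorphisms, without assuming rationality or finite order. The superalgebra may be $C_2$-cofinite with arbitrary automorphisms, or quasi-lisse with automorphisms lying in a compact group. We prove a Zhu recursion formula with operator valued multipliers. We show that pseudo-trace functions on twisted modules converge, exhaust the $n$-point functions, and are permuted by the modular group. In the holomorphic case we find that every twisted sector is semisimple with one irreducible module.
\end{abstract}

\section{Introduction}

This paper concerns the genus one $n$-point functions of a Vertex Operator Superalgebra (VOSA) $V$, twisted along the two cycles of the torus by commuting automorphisms $g$ and $h$. Mason, Tuite and Zuevsky \cite{MTZ} proved a recursion formula for such functions when the multipliers lie in $U(1)$. They deduced modular invariance for the continuous orbifolds of one example, the rank two free fermion. We extend their formula to arbitrary $g$ and $h$. We then determine all $n$-point functions, and prove modular invariance, for every $C_2$-cofinite VOSA with arbitrary $g,h$, and for every quasi-lisse VOSA with multipliers in $U(1)$.

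Zhu \cite{Z} showed that the genus one conformal blocks of a rational $C_2$-cofinite Vertex Operator Algebra (VOA) are spanned by traces over irreducible modules. His hypotheses have since been weakened in separate directions. Finite groups of automorphisms and superalgebras are treated in \cite{DLM,DZ,E}, assuming that the twisted sectors are semisimple. In the untwisted $C_2$-cofinite case, Miyamoto \cite{M} removed rationality by introducing pseudo-traces; see also \cite{AN,H2,St}. In that setting Gui and Zhang \cite{GZ}, proving conjectures of \cite{AN,GR}, identified the blocks with the symmetric functionals on the endomorphism algebra of a projective generator. For quasi-lisse $V$, the characters satisfy modular differential equations \cite{AK,LiH}, and the associated local system is studied in \cite{SYZ}. Arakawa, van Ekeren and Li \cite{AEL} proved that blocks twisted by a current are spanned by traces, under a semisimplicity hypothesis called stable rationality. To our knowledge, the blocks of a general quasi-lisse VOA have not been described in terms of modules, even for $g=h=1$. Nor have those of a general $C_2$-cofinite VOSA twisted by automorphisms of infinite order.

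Our main result is Theorem \ref{main}. In both of the cases above, the positive energy $g$-twisted modules are the modules over a unital superalgebra $B_g$, which is finite dimensional if $V$ is $C_2$-cofinite. Let $\cC(g,h)$ be the space of systems of $n$-point functions with monodromies $g,h$. We show that pseudo-traces converge and give an isomorphism
\[
\{t\in B_g^{*}\mid t(xy)=\pm\, t(h(y)x)\}\ \xrightarrow{\ \sim\ }\ \cC(g,h),
\]
and that $SL(2,\Z)$ permutes the finite dimensional spaces $\cC(g,h)$. In the $C_2$-cofinite case $g$ and $h$ need not be diagonalizable. Complex conformal weights are allowed. A version of the theorem holds when only the fixed locus of $g$ and $h$ in the associated variety has finitely many symplectic leaves. Examples show that this finiteness condition cannot simply be dropped, and neither can the restriction to $U(1)$ outside the $C_2$-cofinite case.

The route from recursion formulas to differential equations is Zhu's, and the use of Poisson homology in it is due to Arakawa and Kawasetsu \cite{AK}. Algebras of modes with spectral idempotents occur in \cite{MNT,H2,GZ}. Our argument differs from these in two ways. First, we leave finitely many Fourier modes out of the twisted Weierstrass functions, which removes the poles in $\tau$ caused by multipliers outside $U(1)$. Second, we do not build pseudo-traces inductively from one-point functions or appeal to a sewing theorem. The Fourier coefficients of all $n$-point functions together already form a trace, and the required modules are constructed from it.

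Section 2 deals with $q$-series and with twisted Weierstrass functions whose multipliers are operators. In Section 3 we define $\cC(g,h)$, prove the recursion formula and establish convergence. In Section 4 we identify formal $n$-point functions with twisted traces and construct $B_g$. Section 5 contains the main theorem, its consequences and the examples. The Appendix supplies what we need about Poisson algebras.

Throughout, $\tau$ lies in the upper half-plane $\HH$, $q^r=e^{2\pi i r\tau}$, $q\partial_q=(2\pi i)^{-1}\partial_\tau$ and $z_{ij}=z_i-z_j$. For homogeneous $x,y$ we put $p(x,y)=-1$ if both are odd and $p(x,y)=1$ otherwise. The Eisenstein series $E_{2k}$ are normalized as in \cite{MTZ}, so that $E_2=-\frac1{12}+2q+\cdots$.

\section{Series and Twisted Elliptic Functions}

\subsection{Series with Complex Exponents}

A \emph{$q$-series} is a formal sum $f=\sum_{r\in\C}f_r(\tau)q^r$ with polynomial coefficients $f_r$, only finitely many of which are nonzero in any half-plane $\Re r\le R$. A \emph{type} is a function $\nu:\C\to\Z_{\ge0}$ whose support has the same finiteness property. We say $f$ has type $\nu$ if $\deg f_r<\nu(r)$ for all $r$, where $\deg 0=-\infty$.

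A \emph{half-strip} is a set $\Omega=\{|\Re\tau|\le x_0,\ \Im\tau\ge y_0\}$ with $x_0,y_0>0$. We say $f$ \emph{converges on $\Omega$} if for every real $R$ there is a constant $C_R$ with
\begin{equation}\label{conv}
\sum_{\Re r>R}|f_r(\tau)q^r|\le C_R\,e^{-2\pi R\Im\tau},\qquad \tau\in\Omega .
\end{equation}
Convergent series form a ring. Their sums are holomorphic in the interior of $\Omega$, and by Cauchy's estimate $q\partial_qf$ converges on smaller half-strips. The sum determines the series. Indeed, if the sum vanishes and $R$ is the least real part of an exponent, then $\sum_{\Re r=R}f_r(it)e^{-2\pi(r-R)t}\to0$ as $t\to\infty$, and this forces these $f_r$ to vanish.

Let $\cO_\Omega$ be the ring of series $f_0+\sum_{\Re r>0}f_r(\tau)q^r$ which converge on $\Omega$ and have $f_0$ constant.

\begin{lemma}\label{ode}
Let $A$ be a $D\times D$ matrix over $\cO_\Omega$. Every $q$-series solution of $q\partial_qf=Af$ converges on $\Omega$, and every holomorphic solution in the interior of $\Omega$ is the sum of such a series.
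\end{lemma}

\pf The equation reads $(q\partial_q+r-A_0)f_r=\sum_{\Re s>0}A_sf_{r-s}$. The operator on the left is surjective on polynomial vectors, and the dimension of its kernel is the multiplicity of $r$ as an eigenvalue of $A_0$. Solving recursively gives $D$ independent formal solutions. So it is enough to prove convergence.

Let $f$ be a formal solution. Let $\beta$ bound $2\pi\sum_s\|A_sq^s\|$ on $\Omega$, and take $R$ with $2\pi R>\beta$. Fix $\Re\tau$, put $t=\Im\tau$, and for $R'>R$ put $\mu(t)=\sum_{R<\Re r\le R'}\|f_rq^r\|$. The terms $A_sf_{r-s}q^r$ with $\Re(r-s)\le R<\Re r$ involve only finitely many coefficients of $f$. By (\ref{conv}) for $A$, and since the exponents are discrete, they contribute $O(e^{-2\pi Rt})$. Hence, almost everywhere,
\[
-\mu'(t)\le\beta\mu(t)+Ce^{-2\pi Rt},
\]
with $C$ independent of $R'$ and $\Re\tau$. Since $e^{\beta t}\mu(t)\to0$, integration from $t$ to $\infty$ gives $\mu(t)\le C(2\pi R-\beta)^{-1}e^{-2\pi Rt}$. This proves (\ref{conv}) for all large $R$, and hence for all $R$. $\square$

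\subsection{Weierstrass Functions with Operator Multipliers}

Let $h$ and $N$ be commuting operators on a finite dimensional space, with $h$ invertible and $N$ nilpotent. Fix a coset $\alpha\in\C/\Z$ and put $\Lambda_m=m+N$ for $m\in\alpha$. Decompose $\alpha=J_-\sqcup J\sqcup J_+$, where $J_+=b+\Z_{\ge0}$ and $J=\{b-j,\dots,b-1\}$ with $j\ge0$. We call $J$ \emph{admissible on $\Omega$} if
\[
\pm\Re m>0\quad\text{and}\quad|\theta q^m|^{\pm1}<1\qquad(m\in J_\pm)
\]
for all $\tau\in\Omega$ and all eigenvalues $\theta$ of $h$. Any interval extending far enough in both directions is admissible. If $\alpha$ is real and all $|\theta|=1$, we may take $J=\emptyset$ for $\alpha\ne\Z$ and $J=\{0\}$ for $\alpha=\Z$.

For admissible $J$, $k\ge0$ and $0<\Re z<2\pi\Im\tau$, define
\begin{equation}\label{P}
P^J_{k+1}(z,\tau)=\frac1{k!}\sum_{m\in\alpha\setminus J}\frac{\Lambda_m^k\,e^{-z\Lambda_m}}{1-hq^{\Lambda_m}}=\frac{(-\partial_z)^k}{k!}P_1^J(z,\tau).
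\end{equation}
Expanding the denominators gives
\begin{equation}\label{Pq}
P_1^J=\frac{e^{-z\Lambda_b}}{1-e^{-z}}+\sum_{l\ge1}\Big(\sum_{m\in J_+}h^lq^{l\Lambda_m}e^{-z\Lambda_m}-\sum_{m\in J_-}h^{-l}q^{-l\Lambda_m}e^{-z\Lambda_m}\Big).
\end{equation}

\begin{lemma}\label{kernel}
(i) The double sum in (\ref{Pq}) is a $q$-series which converges on $\Omega$, locally uniformly for $|\Re z|<2\pi y_0$. The Laurent coefficients of $P^J_k$ at $z=0$ have entries in $\cO_\Omega$. Their exponents lie in the monoid generated by $1$, $b$ and $j+1-b$, and their degrees in $\tau$ are bounded in terms of $N$ alone.

(ii) For $\tau$ in the interior of $\Omega$, $P_k^J$ extends holomorphically to $z\notin2\pi i(\Z\tau+\Z)$.
\end{lemma}

\pf Part (i) follows by comparison with geometric series, since $q^{lN}$ is a polynomial in $l\tau$ of bounded degree. For $-2\pi\Im\tau<\Re z<0$, the first term of (\ref{Pq}) equals $-\sum_{m\notin J_+}e^{-z\Lambda_m}$. Comparing with (\ref{P}) gives
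\[
P_1^J(z+2\pi i\tau,\tau)=hP_1^J(z,\tau)-\sum_{m\in J}q^{-\Lambda_m}e^{-z\Lambda_m}.
\]
Together with (\ref{Pq}), this proves (ii). $\square$

\begin{remark}\label{classical}
Let $N=0$ and $h=\theta\in U(1)$. For real $\alpha\neq\Z$, $P_k^{\emptyset}$ is the twisted Weierstrass function of \cite{MTZ} with multipliers $\theta$ and $\phi=e^{-2\pi i\alpha}$. For $\alpha=\Z$ and $\theta=1$, (\ref{Pq}) gives $P_1^{\{0\}}=\frac1z-\frac12-\sum_{k\ge1}E_{2k}z^{2k-1}$.
\end{remark}

\section{$n$-Point Functions for Commuting Automorphisms}

\subsection{Vertex Operator Superalgebras}

Let $(V,Y,\vac,\omega)$ be a VOSA of central charge $c$, graded by complex $L(0)$-eigenvalues. We assume that $\bigoplus_{\Re r\le R}V_r$ is finite dimensional for every $R$. We work with Zhu's isomorphic VOSA
\[
Y[u,z]=Y(e^{zL(0)}u,e^z-1)=\sum_n u[n]z^{-n-1},\qquad \tilde\omega=\omega-\tfrac c{24}\vac,
\]
whose Virasoro modes are written $L[n]$. The weight of a vector is its $L[0]$-eigenvalue, and \emph{lower weight} means smaller real part.

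Automorphisms are even and fix $\omega$. Let $g,h$ be commuting automorphisms. The unipotent part of $g$ is $e^{-2\pi iN}$, where $N$ is a locally nilpotent derivation commuting with $h$. For $m\in\C$ let $V^m$ be the generalized $g$-eigenspace with eigenvalue $e^{-2\pi im}$. On $V^m$ we have $g=e^{-2\pi i\Lambda_m}$ with $\Lambda_m=m+N$. We call an automorphism \emph{unitary} if it is diagonalizable with eigenvalues in $U(1)$.

The quotient $R_V=V/V[-2]V$ is a Poisson superalgebra with product $u[-1]v$ and bracket $u[0]v$. One calls $V$ \emph{$C_2$-cofinite} if $\dim R_V<\infty$. It is \emph{quasi-lisse} if $R_V$ is finitely generated and has finitely many symplectic leaves, in the sense recalled in the Appendix. For unitary $g,h$, let $S_{g,h}$ be the quotient of $R_V$ by the ideal generated by the nontrivial joint eigenspaces. It is a Poisson quotient of the invariants $R_V^{g,h}$.

We say that $(V,g,h)$ satisfies \emph{condition} (F) if one of the following holds.
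\begin{description}
\item[(F1)] $V$ is $C_2$-cofinite.
\item[(F2)] $R_V$ is finitely generated, $g$ and $h$ are unitary, and $S_{g,h}$ has finitely many symplectic leaves.
\end{description}
Condition (F) depends only on the group generated by $g$ and $h$. By Lemma \ref{poisson}(iii), (F2) holds for all unitary pairs if $V$ is quasi-lisse. For generic elements of the circle generated by a current, (F2) is the stably quasi-lisse condition of \cite{AEL}.

When $R_V$ is finitely generated, we fix $R\ge2$ so large that the sum $W$ of the weight spaces with $\Re r\le R$ generates $R_V$.

\begin{lemma}\label{gens}
(i) Each weight space not contained in $W$ is spanned by vectors $u[-n]v$ with $u\in W$, $n\ge1$ and $v$ of lower weight than $u[-n]v$.

(ii) Under (F1), $\sum_{n\ge k}W[-n]V$ has finite codimension for every $k$.

(iii) Under (F2), $\sum_{n\ge2}W[-n]V+W'[-1]V+V^{g,h}[0]V$ has finite codimension, where $W'$ is the sum of the nontrivial joint eigenspaces in $W$.
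\end{lemma}

\pf We use Li's decreasing filtration $G^p$ of $V$, which has $G^0=V$ and $G^1=V[-2]V$ \cite{Li}. The space $\gr V$ is a supercommutative algebra, generated by $R_V$ under a derivation $\partial$. The symbol of $u[-n]v$ is $\partial^{n-1}u\cdot v/(n-1)!$. For each $n$, we have $G^p\subset V[-n]V$ when $p$ is large. The proofs of these facts in \cite{Li} use no grading and are unaffected by parity signs. The last fact shows that $G^p$ meets a given weight space trivially for large $p$. We may therefore argue in $\gr V$, which is generated by the spaces $\partial^jW$.

(i) A monomial whose weight has positive real part has a factor with the same property. Write that factor on the left.

(ii) The derivation $\partial$ preserves the nilradical and kills idempotents. Modulo nilpotents, $R_V$ is spanned by idempotents, so $\partial^jW$ consists of nilpotent elements for $j\ge1$. Hence the quotient of $\gr V$ by the ideal generated by all $\partial^jW$ with $j\ge k-1$ is finite dimensional.

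(iii) The quotient of $\gr V$ by the ideal generated by $W'$ and all $\partial^jW$ with $j\ge1$ is $S_{g,h}$. Now apply Lemma \ref{poisson}(i). $\square$

\subsection{Torus Blocks}

Write $X=(v_1,z_1;\dots;v_n,z_n)$. A \emph{$(g,h)$-block} is a family of functions $F(X)=F(X;\tau)$, $n\ge1$, which are multilinear in the $v_i\in V$ and holomorphic for $\tau\in\HH$ and $z_{ij}\notin2\pi i(\Z\tau+\Z)$. They are required to satisfy the following conditions, in which $X$ may be empty in (B2)--(B4).
\begin{description}
\item[(B1)] $F(X)$ depends on the points only through the $z_{ij}$. Exchanging two adjacent pairs multiplies it by $p(v_i,v_{i+1})$.
\item[(B2)] The Laurent expansion of $F(u,z;v,w;X)$ at $z=w$ is $F(Y[u,z-w]v,w;X)$.
\item[(B3)] $F(u,z+2\pi i;X)=F(gu,z;X)$.
\item[(B4)] $F(u,z+2\pi i\tau;X)=F(hu,z;X)$.
\item[(B5)] The one-point functions $F(v)$ satisfy
\[
q\partial_qF(v)=F(L[-2]v)-\sum_{k\ge1}E_{2k}F(L[2k-2]v).
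\]
\end{description}
These are the usual properties of torus $n$-point functions \cite{Z,MTZ}, except that we do not require $F$ to vanish when the total parity is odd (cf.\ \cite{E}). We denote the space of blocks by $\cC(g,h)$. From (B1) and (B2) we get $F(\vac,z;X)=F(X)$ and $F(L[-1]u,z;X)=\partial_zF(u,z;X)$. In particular $F(L[-1]v)=0$.

For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\Z)$ put $\lambda=c\tau+d$, choose a branch of $\log\lambda$, and define
\[
(F|\gamma)(X;\tau)=F\Big(\lambda^{-L[0]}v_1,\frac{z_1}\lambda;\dots;\lambda^{-L[0]}v_n,\frac{z_n}\lambda;\frac{a\tau+b}{c\tau+d}\Big).
\]

\begin{proposition}\label{modular}
$F\mapsto F|\gamma$ is an isomorphism $\cC(g^dh^c,g^bh^a)\to\cC(g,h)$.
\end{proposition}

\pf (B1) is clear, and (B2) follows from $\lambda^{-L[0]}Y[u,z]\lambda^{L[0]}=Y[\lambda^{-L[0]}u,z/\lambda]$. With $\tau'=(a\tau+b)/\lambda$ we have $1/\lambda=a-c\tau'$ and $\tau/\lambda=d\tau'-b$, which gives (B3) and (B4). For $v$ of weight $r$, (B5) expresses the Serre derivative $(q\partial_q+rE_2)F(v)$ through $F(L[-2]v)$ and the terms $E_{2k}F(L[2k-2]v)$ with $k\ge2$. These all transform with weight $r+2$, so (B5) is preserved. The inverse map is given by $\gamma^{-1}$ with a suitable branch. $\square$

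\medskip
Suppose that $|\Re z_{ij}|<2\pi\Im\tau$ for all $i,j$. For $u\in V^m$, the function $F(e^{z\Lambda_m}u,z;X)$ has period $2\pi i$ in $z$ by (B3). Define
\[
F^\pm(u_m;X)=\frac1{2\pi i}\int_{z_0}^{z_0+2\pi i}F(e^{z\Lambda_m}u,z;X)\,dz,
\]
along a vertical segment just to the right $(+)$ or just to the left $(-)$ of all the $z_i$. Translation by $2\pi i\tau$ carries the pole-free strip on the right to the one on the left. So, given (B3), condition (B4) is equivalent to
\begin{equation}\label{B4}
F^-(u_m;X)=F^+\big((hq^{\Lambda_m}u)_m;X\big)\quad\text{for all }m\in\C,\ u\in V^m.
\end{equation}

This form makes sense for $q$-series. Let $\cR_n$ be the span of the functions
\[
\prod_iz_i^{k_i}e^{m_iz_i}\prod_{i<j}(e^{z_i}-e^{z_j})^{-l},\qquad k_i,l\in\Z_{\ge0},\quad m_i\in\C.
\]
A \emph{formal block} is a multilinear family of $q$-series $F(X)$, with coefficients in $\cR_n[\tau]$, which satisfies (B1)--(B3), (\ref{B4}) and (B5) as identities of $q$-series. We require the real parts of the exponents to have a lower bound independent of $n$ and the $v_i$. It has type $\nu$ if every $F(X)$ does.

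\subsection{The Recursion Formula}

The following theorem needs no finiteness condition, and its proof does not use (B5). Admissibility refers to a finite dimensional subspace of $V^\alpha$ which contains $u$ and is stable under $g$ and $h$. We put $p_i=\prod_{l<i}p(u,v_l)$.

\begin{theorem}\label{recursion}
Let $F$ be a block or a formal block, and let $u\in V^\alpha$. For $m\in\alpha$,
\begin{equation}\label{mode}
F^+\big(((1-hq^{\Lambda_m})u)_m;X\big)=\sum_{i=1}^n\sum_{k\ge0}\frac{p_i}{k!}F\big(\dots;(\Lambda_m^ke^{z_i\Lambda_m}u)[k]v_i,z_i;\dots\big).
\end{equation}
If $J$ is admissible on $\Omega$ then, for $\tau\in\Omega$ or as $q$-series respectively,
\begin{align}
F(u,z;X)={}&\sum_{m\in J}F^+\big((e^{-z\Lambda_m}u)_m;X\big)\notag\\
&+\sum_{i=1}^n\sum_{k\ge0}p_i\,F\big(\dots;(P^J_{k+1}(z-z_i,\tau)u)[k]v_i,z_i;\dots\big).\label{rec}
\end{align}
\end{theorem}

\pf By (\ref{B4}), the left side of (\ref{mode}) is $F^+(u_m;X)-F^-(u_m;X)$. This is the sum of the residues of $F(e^{z\Lambda_m}u,z;X)$ at $z=z_1,\dots,z_n$. Evaluating them by (B1) and (B2) gives (\ref{mode}).

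To the right of the $z_i$ we have the Fourier expansion
\[
F(u,z;X)=\sum_{m\in\alpha}F^+\big((e^{-z\Lambda_m}u)_m;X\big).
\]
For $m\notin J$ the operator $1-hq^{\Lambda_m}$ is invertible, both on $\Omega$ and as a $q$-series. Substituting (\ref{mode}) for these $m$ and using (\ref{P}) gives (\ref{rec}) in this region. It holds in general by analytic continuation. $\square$

\begin{remark}
Let $g,h$ be unitary, and let $J$ be $\emptyset$ or $\{0\}$. When $J=\{0\}$ and $hu\ne u$, use (\ref{mode}) to evaluate the term $m=0$. By Remark \ref{classical} and Section 4.2, (\ref{rec}) is then the recursion formula of \cite[Section 3.3]{MTZ}. Complex multipliers generated by a current are treated in \cite{BKT}.
\end{remark}

\begin{proposition}\label{reduce}
Fix a half-strip $\Omega$. The following hold for all blocks and formal blocks, with coefficients independent of $F$.

(i) Each $F(X)$ is a finite linear combination of one-point functions. The coefficients are products of elements of $\cO_\Omega$, functions $z_i^ke^{mz_i}$ and matrix entries of functions $P_k^J(z_{ij},\tau)$.

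(ii) Under (F) there are $u_1,\dots,u_D\in V$ such that every $v\in V$ satisfies a relation $F(v)=\sum_ia_iF(u_i)$ with $a_i\in\cO_\Omega$. The $a_i$, for all $v$, have a common type.
\end{proposition}

\pf Replace $u$ by $e^{zN}u$ in (\ref{rec}). This gives
\begin{multline}\label{H}
F(e^{zN}u,z;X)-\sum_{i,k}p_iF\big(\dots;(P^J_{k+1}(z-z_i,\tau)e^{zN}u)[k]v_i,z_i;\dots\big)\\
=\sum_{m\in J}F^+(u_m;X)e^{-mz}.
\end{multline}

(i) By (B2), the Laurent coefficients of the left side at $z=z_1$ are combinations of $n$-point functions with coefficients of the stated form. The first $|J|$ Taylor coefficients of the right side determine the $F^+(u_m;X)$ through an invertible Vandermonde matrix. Thus (\ref{rec}) expresses $(n+1)$-point functions through $n$-point functions, and (i) follows by induction.

(ii) Take $X=(v,0)$ and apply $\prod_{m\in J}(\partial_z+m)$ to (\ref{H}). The right side becomes zero. For $l>|J|$, the coefficient of $z^{l-1-|J|}$ shows that $F(u[-l]v)$ is an $\cO_\Omega$-linear combination of one-point functions of vectors of lower weight than $u[-l]v$. Call a vector with this property \emph{reducible}.

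Under (F1), choose an admissible $J$ for each of the finitely many nonzero spaces $W\cap V^\alpha$. Then $W[-l]V$ is spanned by reducible vectors for all large $l$.

Under (F2), take $J=\emptyset$ or $\{0\}$. Then $u[-l]v$ is reducible for $l\ge2$, and also for $l=1$ if $\alpha\ne\Z$. If $\alpha=\Z$ and $hu=\theta u$, then (\ref{mode}) gives
\[
(1-\theta)F^+(u_0;v,0)=F(u[0]v).
\]
For $\theta=1$ this says $F(u[0]v)=0$. For $\theta\neq1$, we substitute it into the constant term of (\ref{H}) and find that $u[-1]v$ is reducible.

In both cases Lemma \ref{gens} and induction on the weight give the relations. Only finitely many functions $P_1^J$ were used, namely those belonging to $W$. By Lemma \ref{kernel}(i), the $a_i$ therefore lie in a ring of the following kind. Its exponents form a fixed finitely generated monoid whose nonzero elements have positive real part, and the coefficient of $q^r$ has degree at most $C\Re r$ for a fixed $C$. This gives a common type. $\square$

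\begin{theorem}\label{sum}
Assume (F). Every formal block converges absolutely and locally uniformly on the domain
\begin{equation}\label{domain}
\tau\in\HH,\qquad|\Re z_{ij}|<2\pi\Im\tau,\qquad z_{ij}\notin2\pi i\Z\quad(i\neq j),
\end{equation}
and its sum extends to a block. Summation is a bijection from formal blocks onto $\cC(g,h)$. This space is finite dimensional, and all one-point functions of all formal blocks have a common type.
\end{theorem}

\pf Fix $\Omega$. By (B5) and Proposition \ref{reduce}(ii), the vector $f=(F(u_i))$ satisfies $q\partial_qf=Af$, where $A$ has entries in $\cO_\Omega$ and does not depend on $F$. By Proposition \ref{reduce}, $f$ determines $F$. Hence $\dim\cC(g,h)\le D$.

Let $F$ be a formal block. Then $f$ converges on $\Omega$ by Lemma \ref{ode}. By Proposition \ref{reduce} and Lemma \ref{kernel}, each $F(X)$ converges on $\Omega$, locally uniformly for $|\Re z_{ij}|<2\pi y_0$ and $z_{ij}\notin 2\pi i\Z$. For the same reason its sum extends holomorphically to $z_{ij}\notin2\pi i(\Z\tau+\Z)$. Letting $\Omega$ exhaust $\HH$ gives convergence on (\ref{domain}) and the global extension. Conditions (B1)--(B3), (\ref{B4}) and (B5) may be summed termwise, since Laurent and Fourier coefficients are integrals over compact paths. They hold on an open set, hence everywhere. So the sum is a block, and it determines the formal block.

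Conversely, let $F$ be a block. By Lemma \ref{ode}, $f$ is the sum of a convergent $q$-series. Proposition \ref{reduce} and (\ref{Pq}) then expand each $F(X)$ as a convergent $q$-series with coefficients in $\cR_n[\tau]$. The lower bound for the exponents of $f$ is a lower bound for all these series. Since a convergent series is determined by its sum, the expansions do not depend on $\Omega$ and satisfy the axioms of a formal block.

Finally, the vectors $f$ form a finite dimensional space. So the common type exists by Proposition \ref{reduce}(ii). $\square$

\section{Twisted Modules and Twisted Traces}

\subsection{Twisted Modules}

A \emph{$g$-twisted module} will always mean one of positive energy. This is a superspace $M$ with operators $u_m$, for $m\in\C$ and $u\in V^m$, which are linear in $u$ and have the parity of $u$. It must admit a grading $M=\bigoplus_{\gamma\in\C}M(\gamma)$ with $u_mM(\gamma)\subset M(\gamma-m)$ and $M(\gamma)=0$ for $\Re\gamma\ll0$. We require $\vac_m=\delta_{m,0}$ and, for $u\in V^a$, $v\in V^b$ and $n\in\Z$,
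\begin{multline}\label{borch}
\Big(\Res_z(e^z-1)^nY[e^{z\Lambda_a}u,z]v\Big)_{a+b+n}\\
=\sum_{i\ge0}(-1)^i\binom ni\big(u_{a+n-i}v_{b+i}-(-1)^np(u,v)\,v_{b+n-i}u_{a+i}\big).
\end{multline}
The residue on the left equals $u[n]v$ plus terms of lower weight. The spaces $M(\gamma)$ may be infinite dimensional. Put
\[
\cY(u,z)=\sum_m(e^{-zN}u)_m\,e^{-mz},\qquad L=\tilde\omega_0 .
\]
Taking $v=\vac$ and $n=-2$ in (\ref{borch}) gives $(L[-1]u)_m=-(\Lambda_mu)_m$. The case $n=0$ then gives
\begin{equation}\label{Lcomm}
[L,u_m]=-(\Lambda_mu)_m,\qquad[L,\cY(u,z)]=\partial_z\cY(u,z).
\end{equation}

\begin{remark}
Write $\cY(u,z)=Y_M(e^{zL(0)}u,e^z)$. Then $L=L_M(0)-c/24$, and the substitution $x=e^z-1$ turns (\ref{borch}) into the Borcherds identity for twisted logarithmic modules \cite{B,H1}, for the automorphism $ge^{-2\pi iL(0)}$. As in \cite{E}, we label a module by its monodromy on the cylinder. Thus $V$ itself is $e^{2\pi iL(0)}$-twisted. For integral weights the two conventions agree.
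\end{remark}

We shall use the following standard fact.

\begin{lemma}\label{single}
Suppose that all modes $u_m$ with $\Re m>R$ annihilate a subspace $M'\subset M$. Then any product of modes agrees on $M'$ with a single mode, which depends only on the product and on $R$.
\end{lemma}

\pf It suffices to treat $u_av_b$. Choose $l\ge0$ with $\Re(a+l)>R$, and apply (\ref{borch}) with $a+l$ in place of $a$ and $n=-l$. On $M'$ the right side is $u_av_b$ plus a finite combination of the $u_{a-i}v_{b+i}$ with $i\ge1$. Now use descending induction on $\Re b$. $\square$

\subsection{Traces and Formal Blocks}

Let $\cU$ be the free associative superalgebra on the symbols $u_m$, taken linear in $u$ and graded by $\deg u_m=-m$. Let $h$ act on it by $u_m\mapsto(hu)_m$.

A module \emph{has type $\nu$} if $M=\bigoplus_rM_r$ with $M_r=\ker(L-r)^{\nu(r)}$. In that case $u_mM_r\subset M_{r-m}$ by (\ref{Lcomm}). Let $\cE_{rs}$ be the degree $r-s$ part of $\cU$, modulo the elements which annihilate $M_s$ for every module $M$ of type $\nu$. With matrix multiplication,
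\[
\cE=\cE^\nu_g=\bigoplus_{r,s}\cE_{rs}
\]
is an associative superalgebra. The classes $e_r\in\cE_{rr}$ of $1$ are orthogonal idempotents, and $e_r\cE e_s=\cE_{rs}$. Twisting a module by $h$ preserves its type, so $h$ acts on $\cE$ and fixes each $e_r$.

An \emph{$h$-trace} on a superalgebra with automorphism $h$ is a linear functional $t$, not necessarily even, such that
\[
t(xy)=p(x,y)\,t(h(y)x).
\]
An $h$-trace on $\cE$ vanishes on $\cE_{rs}$ for $r\ne s$. For $x\in\cU$ put
\[
t(xq^L)=\sum_rt\big(xe^{2\pi i\tau(L-r)}e_r\big)q^r,
\]
which is a $q$-series of type $\nu$. The \emph{trace functions} of $t$ are
\begin{equation}\label{Ft}
F_t(X)=t\big(\cY(v_1,z_1)\cdots\cY(v_n,z_n)q^L\big).
\end{equation}
For example, suppose that the $M_r$ are finite dimensional, and that an even operator $\hat h$ on $M$ satisfies $\hat h^{-1}u_m\hat h=(hu)_m$. Then $t(x)=\mathrm{STr}_M(\hat hx)$ is an $h$-trace, and (\ref{Ft}) is the $n$-point function of \cite{MTZ} for the automorphism $h^{-1}$.

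The next theorem again needs no finiteness condition.

\begin{theorem}\label{traces}
The map $t\mapsto F_t$ is a bijection from the $h$-traces on $\cE^\nu_g$ onto the formal $(g,h)$-blocks of type $\nu$. A formal block has type $\nu$ if its one-point functions do.
\end{theorem}

\pf \emph{Step 1: the axioms in terms of modes.} Let $F$ be a family of $q$-series with coefficients in $\cR_n[\tau]$ which satisfies (B1) and (B3). Expand it, coefficient by coefficient, in the region $\Re z_1>\dots>\Re z_n$:
\[
F(e^{z_1N}v_1,z_1;\dots;e^{z_nN}v_n,z_n)=\sum_{m_1,\dots,m_n}\Phi\big((v_1)_{m_1}\cdots(v_n)_{m_n}\big)e^{-\sum m_iz_i}.
\]
With $\Phi(1)=F(\vac)$, this defines a linear map $\Phi$ from $\cU$ to $q$-series, and $\Phi$ determines $F$. We record four facts.

(a) $\Phi(x)=0$ if $\deg x\ne0$. Indeed, translating all the $z_i$ by $s$ shows that $\Phi(x)e^{s\deg x}$ is a polynomial in $s$.

(b) (B2) holds if and only if (\ref{borch}) holds inside $\Phi(x\,\cdot\,y)$ for all words $x,y$. To see this, consider
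\[
(e^z-e^w)^ne^{az+bw}F(\dots;e^{zN}u,z;e^{wN}v,w;\dots).
\]
Its constant Fourier coefficients in $z,w$, for $\Re z>\Re w$ and for $\Re w>\Re z$, give the two sums on the right of (\ref{borch}). These sums are finite in each coefficient of $q^r$. Their difference is the constant Fourier coefficient of the residue at $z=w$. Since $N$ is a derivation, (B2) identifies this with the left side of (\ref{borch}). The converse holds because the numbers $\Res_\zeta(e^\zeta-1)^ne^{a\zeta}f(\zeta)$, $n\in\Z$, determine a Laurent series $f$.

(c) By (B1), condition (\ref{B4}) is equivalent to
\[
\Phi(xu_m)=p(x,u)\,\Phi\big((hq^{\Lambda_m}u)_m\,x\big).
\]

(d) Given (B2) and (\ref{B4}), condition (B5) is equivalent to $q\partial_q\Phi(x)=\Phi(Lx)$ for all $x$. To see this, take $u=\tilde\omega$, $J=\{0\}$ and $X=(v,0)$ in (\ref{rec}). By Remark \ref{classical} and $F(L[-1]v)=0$, the constant term in $z$ shows that the right side of (B5) equals $F^+(\tilde\omega_0;v,0)$. So (B5) is the case $n=1$ of the identity $q\partial_qF(X)=F^+(\tilde\omega_0;X)$. Both sides of this identity satisfy (B2), so it follows for all $n$ by induction.

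\smallskip
\emph{Step 2: $F_t$ is a formal block.} For $n=l$ large, the left side of (\ref{borch}) vanishes, which gives $(e^z-e^w)^l[\cY(u,z),\cY(v,w)]=0$. Hence
\[
\prod_{i<j}(e^{z_i}-e^{z_j})^l\;e_r\cY(v_1,z_1)\cdots\cY(v_n,z_n)e_r
\]
is supersymmetric when $l$ is large and even. Moving any one factor to the right end, and then to the left end, shows that only finitely many powers of each $e^{z_i}$ occur. So each coefficient of (\ref{Ft}) is the expansion of a supersymmetric element of $\cR_n[\tau]$. Condition (B3) is immediate. Translation invariance follows from (\ref{Lcomm}), because $t([L,x]q^L)=0$. Here $\Phi(x)=t(xq^L)$, so the conditions in (b) and (d) hold. The one in (c) follows from $u_mq^L=q^L(q^{\Lambda_m}u)_m$ and the trace property. Since $\Phi$ determines $t$, the map $t\mapsto F_t$ is injective.

\smallskip
\emph{Step 3: every formal block is a trace.} Let $F$ be a formal block whose one-point functions have type $\nu$. The axioms respect total parity, so we may assume that $F$ is even or odd. Let $\varphi_r(x)$ be the value at $\tau=0$ of the polynomial which multiplies $q^r$ in $\Phi(x)$. Applying (c) to each letter of a word $y$ gives
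\begin{equation}\label{kms}
\varphi_r(xy)=p(x,y)\,\varphi_{r+\deg y}\big(h(y)x\big).
\end{equation}
By (c) and (d) we have $q\partial_q\Phi(x)=\Phi(xL)$. Taylor's formula in $\tau$ then gives
\begin{equation}\label{taylor}
\Phi(x)=\sum_r\varphi_r\big(xe^{2\pi i\tau(L-r)}\big)q^r .
\end{equation}

Define a left $\cU$-module
\[
K^r=\cU/\{y\mid\varphi_r(xy)=0\text{ for all }x\in\cU\}.
\]
It is graded by parity, and by degree because of (a). The exponents of $F$ have real parts at least some $r_0$, so (\ref{kms}) gives $K^r(\gamma)=0$ for $\Re(r+\gamma)<r_0$. By (b) and $F(\vac,z;X)=F(X)$, the space $K^r$ is a $g$-twisted module.

We claim that, for all $s\in\C$ and $x\in\cU$,
\begin{equation}\label{nil}
\varphi_s\big(x(L-s)^{\nu(s)}\big)=0 .
\end{equation}
We may assume that $\deg x=0$. By Lemma \ref{single}, $x$ acts on $K^s(0)$ as a single mode $v_0$. So the left side of (\ref{nil}) equals $\varphi_s(v_0(L-s)^{\nu(s)})$. This vanishes by (\ref{taylor}), because $\Phi(v_0)=F(v)$ has type $\nu$.

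Now let $\deg y=\gamma$ and $s=r+\gamma$. By (\ref{kms}) and (\ref{nil}),
\[
\varphi_r\big(x(L-s)^{\nu(s)}y\big)=\pm\varphi_s\big(h(y)x(L-s)^{\nu(s)}\big)=0 .
\]
Thus $K^r$ has type $\nu$, and the class of $1$ lies in $(K^r)_r$. An element of degree zero which vanishes in $\cE_{rr}$ therefore kills this class, and so is annihilated by $\varphi_r$. Hence $\varphi_r$ descends to $\cE_{rr}$. Let $t$ equal $\varphi_r$ on $\cE_{rr}$ and zero on the other $\cE_{rs}$. Then $t$ is an $h$-trace by (\ref{kms}), and $F=F_t$ by (\ref{taylor}). In particular $F$ has type $\nu$. $\square$

\subsection{The Algebra $B_g$}

\begin{proposition}\label{finite}
Suppose that $V$ is $C_2$-cofinite, or that $V$ is quasi-lisse and $g$ is unitary. Then all $g$-twisted modules have a common type $\nu$. There is a finite set $\Sigma\subset\C$ such that every module $M$ is generated by $\bigoplus_{r\in\Sigma}M_r$. If $V$ is $C_2$-cofinite, then each $\cE_{rs}$ is finite dimensional.
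\end{proposition}

\pf Let $T$ be the set of $m$ with $\Re m>0$ and $W\cap V^{-m}\ne0$. It is finite in each half-plane $\Re m\le R$. For a module $M$, let $M^+$ be the span of the $u_{-m}M$ with $m\in T$ and $u\in W\cap V^{-m}$. It is graded and $L$-stable.

\smallskip
\emph{Step 1: $w_{-m}M\subset M^+$ whenever $\Re m>0$ and $w\in V^{-m}$.} We use induction on the weight of $w$. By Lemma \ref{gens}(i) we may take $w=u[n]v$ with $u\in W$, $n\le-1$ and $v$ of lower weight. Apply (\ref{borch}) with $0\le\Re a<1$ and $a+b+n=-m$. Each product on the right begins with $u_{a+n-i}$ or $v_{-m-a-i}$, and both indices have negative real part. So the right side maps $M$ into $M^+$. By induction, so do the terms of lower weight on the left.

\smallskip
\emph{Step 2: there is a polynomial $\chi\ne0$ with $\chi(L)M\subset M^+$ for all $M$.} For $x,y\in\cU$, write $x\equiv y$ if $(x-y)M\subset M^+$ for all $M$. Apply (\ref{borch}) with $a+b+n=0$ and $0<\Re a\le1$. By Step 1, and omitting terms of lower weight on the left, we get
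\begin{align}
(u[n]v+\cdots)_0&\equiv0&&\text{if }n\le-2,\text{ or if }n=-1\text{ and }\Re a<1,\label{zero1}\\
(u[-1]v+\cdots)_0&\equiv u_0v_0&&\text{if }u,v\in V^0.\label{zero2}
\end{align}
Let $A=V^0/\{v\mid v_0\equiv0\}$. By (\ref{zero2}) with $u=\tilde\omega$, each power $L^k$ is congruent to a zero mode, and so defines an element of $A$. We must show that these elements are linearly dependent. If $V$ is $C_2$-cofinite, then (\ref{zero1}) and induction on the weight give $\dim A\le\dim R_V$, which suffices.

Suppose instead that $V$ is quasi-lisse and $g$ is unitary. For $u\in V^0$, (\ref{borch}) gives $[u_0,v_m]=(u[0]v)_m$. So zero modes preserve $M^+$, and by (\ref{zero2}) $A$ is an associative superalgebra. It is a form of the twisted Zhu algebra, and $L$ is central in it by (\ref{Lcomm}). Filter $A$ by the real part of the weight. The commutator lowers the filtration by one, so $\gr A$ is a Poisson superalgebra. By (\ref{zero1}) and (\ref{zero2}) it is a Poisson quotient of $S_{g,1}$. The symbols of the elements of $\C[L]\subset A$ lie in the even Poisson centre of $\gr A$. This centre is finite dimensional by Lemma \ref{poisson}(ii) and (iii). Hence $\C[L]$ is finite dimensional.

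\smallskip
\emph{Step 3: the common type.} Let $\Sigma$ be the set of roots of $\chi$, and let $\Gamma$ be the monoid generated by $T$. The set $\Sigma+\Gamma$ is finite in each half-plane $\Re r\le R$. By Step 2,
\[
\chi(L)M(\gamma)\subset\sum_{m\in T}W_{-m}M(\gamma-m).
\]
By (\ref{Lcomm}), the $m$-th summand is a quotient of $(W\cap V^{-m})\otimes M(\gamma-m)$, on which $L$ acts as $(m-N)\otimes1+1\otimes L$. The real parts of the elements of $T$ have a positive minimum. So induction on $\Re\gamma$ shows that $L$ is locally finite on $M$, with eigenvalues in $\Sigma+\Gamma$.

Now grade $M$ by the generalized eigenspaces $M_r$. The same inclusion, and induction over $\Sigma+\Gamma$, bound the nilpotency order of $L-r$ on $M_r$ independently of $M$. This gives the type $\nu$. For $r\notin\Sigma$ the operator $\chi(L)$ is invertible on $M_r$, so $M_r=\sum_{m\in T}W_{-m}M_{r-m}$. This proves the statement about generation.

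\smallskip
\emph{Step 4: finite dimensionality.} By Lemma \ref{single}, $\cE_{rs}$ is spanned by single modes $v_{s-r}e_s$. Let $r_0$ be a lower bound for the real parts in the support of $\nu$. Apply (\ref{borch}) with $a+b+n=s-r$ and $0<\Re a-(\Re s-r_0)\le1$. Then $u_{a+i}e_s=0$ for $i\ge 0$. Also $e_ru_{a+n-i}=0$ for $i\geq 0$ and $n\le-k$, where $k$ depends only on $r$ and $s$. Hence $(u[n]v+\cdots)_{s-r}e_s=0$ for all $n\le-k$. If $V$ is $C_2$-cofinite, Lemma \ref{gens}(ii) and induction on the weight give $\dim\cE_{rs}<\infty$. $\square$

\medskip
In the situation of Proposition \ref{finite}, $\cE$ does not change when $\nu$ is increased. Put
\[
e=\sum_{r\in\Sigma}e_r,\qquad B_g=e\cE e .
\]
The $g$-twisted modules are exactly the $\cE$-supermodules $M$ with $M=\bigoplus_re_rM$. Applying Proposition \ref{finite} to $\cE e_s$ gives $\cE=\cE e\cE$. By Morita theory, $\cE e$ is a projective generator with endomorphism superalgebra $B_g$ acting on the right, and $M\mapsto eM$ is an equivalence from $g$-twisted modules to $B_g$-supermodules.

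\begin{lemma}\label{morita}
Restriction is a bijection from $h$-traces on $\cE$ to $h$-traces on $B_g$.
\end{lemma}

\pf Multiplication $\cE e\otimes_{B_g}e\cE\to\cE$ is surjective. It is also injective. Indeed, suppose $\sum_j x_jy_j=0$, and write a left unit for the $x_j$ as $\sum_k x'_ky'_k$ with $x_k'\in\cE e$ and $y'_k\in e\cE$. Then $\sum_jx_j\otimes y_j=\sum_{j,k}x_k'\otimes y'_kx_jy_j=0$.

An $h$-trace on $\cE$ which extends an $h$-trace $\psi$ on $B_g$ must satisfy
\begin{equation}\label{HS}
t(xy)=p(x,y)\,\psi(h(y)x),\qquad x\in\cE e,\quad y\in e\cE .
\end{equation}
The trace property of $\psi$ says that the right side is $B_g$-balanced. So (\ref{HS}) defines a functional $t$ on $\cE$ extending $\psi$. Comparing its values on $x\cdot yz$ and on $h(z)x\cdot y$ shows that $t$ is an $h$-trace. $\square$

\medskip
Formula (\ref{HS}) is the $h$-twisted Hattori--Stallings trace on the finitely generated projective right $B_g$-modules $e_r\cE e$. We therefore call $F_t$ the \emph{pseudo-trace function} of $\psi$. For a VOA and $g=h=1$ this is the construction of \cite{M,AN}.

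\section{Modular Invariance}

\subsection{The Main Theorem}

\begin{theorem}\label{main}
Let $g,h$ be commuting automorphisms of a VOSA $V$, and assume (F). This holds in particular if $V$ is $C_2$-cofinite and $g,h$ are arbitrary, or if $V$ is quasi-lisse and $g,h$ are unitary.
\begin{description}
\item[(i)] For every type $\nu$ and every $h$-trace $t$ on $\cE_g^\nu$, the series $F_t$ converge absolutely on the domain (\ref{domain}) and extend to a $(g,h)$-block.
\item[(ii)] The space $\cC(g,h)$ is finite dimensional. For all sufficiently large $\nu$, the map $t\mapsto F_t$ is an isomorphism from the $h$-traces on $\cE^\nu_g$ onto $\cC(g,h)$.
\item[(iii)] If $V$ is $C_2$-cofinite or quasi-lisse, then pseudo-trace functions give an isomorphism
\[
\{h\text{-traces on }B_g\}\ \xrightarrow{\ \sim\ }\ \cC(g,h).
\]
\item[(iv)] For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in SL(2,\Z)$, the map $F\mapsto F|\gamma$ is a bijection from the trace functions for $(g^dh^c,g^bh^a)$ onto the trace functions for $(g,h)$.
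\end{description}
\end{theorem}

\pf Part (i) follows from Theorems \ref{traces} and \ref{sum}. By Theorem \ref{sum}, every block is the sum of a unique formal block, and the one-point functions of all formal blocks have a common type $\nu_0$. For $\nu\ge\nu_0$, Theorem \ref{traces} then gives (ii). Part (iii) follows from (ii), Proposition \ref{finite} and Lemma \ref{morita}. The pairs in (iv) generate the same group, so both satisfy (F). Hence (iv) follows from (ii) and Proposition \ref{modular}. $\square$

\begin{remark}
(i) Let $V$ be a $\Z$-graded quasi-lisse VOA. Then $\cC(1,1)$ is dual to $B_1/[B_1,B_1]$, and every modular transform of a character of $V$ is a pseudo-trace function. For $C_2$-cofinite $V$ this recovers the modular invariance theorem of \cite{M} and, for blocks as defined here, the isomorphism of \cite{GZ}.

(ii) It is remarked in \cite[Section 3.3]{MTZ} that complex gradings lead to divergent $n$-point functions, because the twisted Weierstrass functions fail to converge. Theorem \ref{main}(i) shows that the $n$-point functions themselves do converge when $V$ is $C_2$-cofinite.
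\end{remark}

\subsection{Rational and Holomorphic Orbifolds}

A finite dimensional simple superalgebra has a one dimensional space of $1$-traces, spanned by the supertrace or by the odd trace. Each of its automorphisms $h$ is graded conjugation by a homogeneous unit. Multiplying by this unit shows that its space of $h$-traces is also one dimensional (cf.\ \cite{E}). Moreover, an $h$-trace on a semisimple superalgebra vanishes on every simple factor moved by $h$. Theorem \ref{main} therefore gives the following extension of \cite{DLM,DZ,E} to automorphisms of any order.

\begin{corollary}\label{rational}
Let $V$ be $C_2$-cofinite, and suppose that all $g$-twisted modules are completely reducible. For any $h$ commuting with $g$, the space $\cC(g,h)$ has a basis of ordinary supertrace or odd trace functions. It is indexed by the $h$-stable irreducible $g$-twisted modules, taken up to parity. $\square$
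\end{corollary}

We call a $C_2$-cofinite VOSA \emph{holomorphic} if $B_1$ is simple. This means that the $1$-twisted modules are completely reducible and that, up to parity, exactly one is irreducible. Examples are the holomorphic $C_2$-cofinite VOAs and the free fermion VOSAs.

\begin{corollary}\label{holo}
Let $V$ be holomorphic. For every automorphism $g$, the $g$-twisted modules are completely reducible and, up to parity, exactly one is irreducible. For every commuting pair, $\cC(g,h)$ is spanned by one nonzero ordinary trace function $F_{g,h}$, and
\[
F_{g^dh^c,\,g^bh^a}\big|\gamma=\varepsilon_\gamma(g,h)\,F_{g,h},\qquad\varepsilon_\gamma(g,h)\in\C^\times .
\]
\end{corollary}

\pf Corollary \ref{rational} gives $\dim\cC(1,g)=1$. Proposition \ref{modular} then gives $\dim\cC(g,1)=1$. So the finite dimensional superalgebra $B_g$ has a one dimensional space of $1$-traces. Each simple quotient contributes one such trace, so $Q=B_g/\mathrm{rad}\,B_g$ is simple.

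By the graded forms of Wedderburn's principal theorem and the double centralizer theorem, $B_g\cong Q\otimes A$ with $A/\mathrm{rad}\,A=\C$. The algebra $A/(\mathrm{rad}\,A)^2$ is supercommutative. So each linear functional on it, tensored with the trace of $Q$, is a $1$-trace on $B_g$. Hence $\mathrm{rad}\,A=(\mathrm{rad}\,A)^2$, which forces $A=\C$. Thus $B_g$ is simple. The remaining statements follow from Corollary \ref{rational} and Proposition \ref{modular}. $\square$

\medskip
For VOAs and $g$ of finite order, uniqueness of the irreducible twisted module is due to Dong, Li and Mason \cite{DLM}. For the rank two fermion with $g,h$ in its circle of automorphisms, the multipliers $\varepsilon_\gamma$ are computed in \cite[Section 6.5]{MTZ}.

\subsection{The Role of the Hypotheses}

Condition (F) cannot be omitted. The rank one Heisenberg VOA has a $(1,1)$-block with $F(\vac)=1/\eta(\tau)$. Its transform under $\tau\mapsto-1/\tau$ has partition function proportional to $\tau^{-1/2}/\eta(\tau)$, which is not the sum of a convergent $q$-series.

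Unitarity cannot be omitted in the quasi-lisse case. Let $V$ be the $\beta\gamma$ system with generators of weight $\frac12$, and let $g=e^{2\pi iL(0)}$. Let $h$ multiply the two generators by $\theta$ and $\theta^{-1}$. The trace over $V$ gives the partition function
\[
q^{1/24}\prod_{n\ge0}(1-\theta q^{n+1/2})^{-1}(1-\theta^{-1}q^{n+1/2})^{-1},
\]
which has poles in $\HH$ whenever $|\theta|\ne1$. So Theorem \ref{main}(i) fails for such $h$.

Outside the $C_2$-cofinite case, we have not treated automorphisms which have eigenvalues in $U(1)$ but are not diagonalizable. We have also kept $g$ and $h$ fixed throughout, and do not study the dependence of the blocks on a varying line bundle as in \cite{AEL}.

\appendix
\section{Appendix: Poisson Algebras with Finitely Many Leaves}

Let $S$ be a finitely generated Poisson superalgebra, and let $X_S$ be the reduced spectrum of its even part $S_{\bar0}$. We say that $S$ has \emph{finitely many symplectic leaves} if $X_S$ is a finite disjoint union of smooth connected locally closed subvarieties, each of whose tangent spaces is the span of the Hamiltonian vector fields at that point. A closed Poisson subvariety is a union of leaves, so this property passes to Poisson quotients.

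\begin{lemma}\label{poisson}
Suppose that $S$ has finitely many symplectic leaves.

(i) $S/\{S,S\}$ is finite dimensional.

(ii) The Poisson centre of $S_{\bar0}$ is finite dimensional.

(iii) Let a diagonalizable algebraic group $G$ act rationally on $S$ by Poisson automorphisms. Then the quotient of $S$ by the ideal generated by the nontrivial weight spaces has finitely many symplectic leaves.
\end{lemma}

\pf (i) Etingof and Schedler \cite{ES} prove this for every finitely generated commutative Poisson algebra, reduced or not, with finitely many leaves; see also \cite[Theorem 2.2]{AK}. Apply their theorem to $S_{\bar0}\oplus S_{\bar1}$, regarded as an ordinary Poisson algebra in which products and brackets of two elements of $S_{\bar1}$ are zero. It shows that $S/\{S_{\bar0},S\}$ is finite dimensional.

(ii) We may assume that $S=S_{\bar0}$. Write $Z(S)$ for the Poisson centre, and suppose that $\dim Z(S)=\infty$. Since $S$ is Noetherian, we may pass to a quotient and assume that $\dim Z(S/K)<\infty$ for every nonzero Poisson ideal $K$.

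Let $\mathfrak p$ be maximal among the associated primes of $S$. In characteristic zero, associated primes are stable under all derivations \cite{Se}. So $\mathfrak p$ and its annihilator $K\ne0$ are Poisson ideals. By maximality, $K$ is torsion free over $S/\mathfrak p$.

Suppose that some $\C$-linearly independent elements of $Z(S)\cap K$ are dependent over the fraction field of $S/\mathfrak p$. Take a shortest relation $k_1+\sum_{i>1}f_ik_i=0$. Applying $\{s,\cdot\}$ gives a shorter relation, so $\{s,f_i\}=0$ for all $s\in S$. The variety of $\mathfrak p$ has a dense leaf, so the $f_i$ are constants, which is a contradiction. Hence $\dim(Z(S)\cap K)$ is at most the rank of $K$. Since $Z(S)/(Z(S)\cap K)$ embeds in $Z(S/K)$, we get $\dim Z(S)<\infty$, contrary to our assumption.

(iii) The variety of the quotient is the fixed locus $X_S^G$. The group $G$ permutes the leaves of $X_S$, so it preserves any leaf $\mathcal L$ which meets $X_S^G$. Since $G$ is linearly reductive, $\mathcal L^G$ is smooth with tangent spaces $(T_x\mathcal L)^G$. The map sending a function to its Hamiltonian vector at $x\in\mathcal L^G$ is $G$-equivariant and onto $T_x\mathcal L$. So the invariant functions map onto $(T_x\mathcal L)^G$. The finitely many connected components of the $\mathcal L^G$ are therefore the leaves of $X_S^G$. $\square$

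\medskip
In the text, (iii) is applied to the Zariski closure of the group generated by unitary automorphisms $g$ and $h$, acting on $R_V$.

\end{document}
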